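\documentclass[11pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbf B}
\newcommand{\EE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{A short proof of the uniform gradient estimate\\ for nonlocal minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Xu recently proved that the gradient of an $s$-minimal graph is at most $\exp[C(1+\osc u/R)]$, with $C$ bounded as $s\uparrow1$. We give a short proof that uses no regularity theory for nonlocal minimal surfaces and no compactness argument. A maximum principle bounds the gradient on any thin cap cut from the graph by a paraboloid. Jensen's inequality shows that the graph is close in $L^1$ to a classical minimal graph, which supplies the paraboloid.
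\end{abstract}

\section{Introduction}

Let $m\ge2$, $n=m+1$ and $0<s<1$. We write $B_r$ for balls in $\R^m$ and $\BB_r$ for balls in $\R^n$, and we set
\[
 \gamma=1-s,\qquad A(p)=\sqrt{1+|p|^2},\qquad K(z)=|z|^{-n-s}.
\]
Let $u:\R^m\to\R$ be measurable, with subgraph $E=\{(x,t):t<u(x)\}$. We call $u$ a \emph{solution} in an open set $\Omega$ if $u$ is smooth in $\Omega$ and
\begin{equation}\label{eq:H}
 \operatorname{PV}\int_{\R^n}(\one_{E^c}-\one_E)(Y)\,K(Y-X)\dd Y=0
 \qquad\text{for all }X\in\Sigma:=\{(x,u(x)):x\in\Omega\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<s_0\le s<1$, and let $u$ be a solution in $B_{2R}$ with finite oscillation there. Then
\[
 \sup_{B_R}\sqrt{1+|Du|^2}\le\exp\Big[C(m,s_0)\Big(1+\frac{\osc_{B_{2R}}u}{R}\Big)\Big].
\]
\end{theorem}

Equation \eqref{eq:H} is the Euler--Lagrange equation of the fractional perimeter. It holds in $B_{2R}$ if $u$ is smooth there and $E$ is locally $s$-minimal in $B_{4R}\times\R$ \cite[Theorem~5.1]{CRS}. Taking $s_0=1/2$, we therefore obtain the main theorem of Xu \cite[Theorem~1.1]{Xu}, with the explicit threshold $s_*(m)=1/2$.

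\paragraph{Previous results.}
For classical minimal graphs the estimate is due to Finn \cite{Finn} for $m=2$ and to Bombieri, De Giorgi and Miranda \cite{BDM} in general. Finn also showed that it is sharp. Korevaar \cite{Kor} gave a maximum principle proof of a weaker bound, whose exponent is quadratic in the oscillation.

For fixed $s$, Cabr\'e and Cozzi \cite{CC} proved the bound $C(m,s)(1+\osc u/R)^{m+1+s}$. Its constant must blow up as $s\uparrow1$, and they raised the question of a uniform bound. Xu \cite{Xu} answered it, by what is to our knowledge the only proof so far. That proof carries out Trudinger's potential argument \cite{Tru} on the nonlocal surface. It needs uniform area bounds and an energy lower bound at non-flat scales. These are obtained by compactness from $BV$ estimates, density estimates, improvement of flatness, $\Gamma$-convergence and the partial regularity of perimeter minimizers.

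\paragraph{What is new.}
Our contribution is a proof that needs none of these tools. It has two parts.
\begin{enumerate}
\item \emph{A cap estimate} (Section~\ref{sec:cap}). If a paraboloid $P$ cuts a cap from the graph, then $(u-P)_+^2|Du|$ is at most $1/\gamma$ times a polynomial in the data. If the cap is thin, the factor $1/\gamma$ is absent. As noted in \cite[Section~1.1]{CC}, the obstacle to such a barrier argument is to control the Jacobi operator on smooth functions without knowing the local geometry of $\Sigma$. Only a one-sided bound is needed, and we get it by moving the integral to the tangent plane with the divergence theorem.
\item \emph{An approximation} (Section~\ref{sec:approx}). If $|u|\le M$, then $u$ is within $e^{CM}\gamma^{1/4}$ of a classical minimal graph in $L^1$.
\end{enumerate}
If $\gamma\ge e^{-CM}$, the factor $1/\gamma$ is harmless. Otherwise the approximation produces a thin cap (Section~\ref{sec:end}). The only outside results used to prove Theorem~\ref{thm:main} are textbook facts about smooth classical minimal graphs. The appendix lists them and recalls the short proofs of the two classical estimates that we need.

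\paragraph{Borrowed ideas.}
The cutoff depending on the height is Korevaar's. The truncated Jacobi inequality and the use of its positive far field come from \cite{CC}. The vector field $\nu_0-(z\cdot\nu_0)z/|z|^2$ appears in Xu's first-moment estimate \cite[Lemma~2.10]{Xu}. Xu also uses a preliminary bound like \eqref{eq:coarse}, and the angular identity behind \eqref{eq:angular} \cite[Lemmas~3.5 and~3.6]{Xu}. The convex energy of Section~\ref{sec:approx} is a truncation of the one in \cite{CL}. Comparing local and nonlocal energies by Jensen's inequality and mollification is a standard device; see \cite{Pon}. We prove everything that we take from these sources.

\paragraph{Conventions.}
Constants $c,C>0$ depend only on $m$ and $s_0$. The parameters $M,N$ are at least $2$, so constant factors can be absorbed into $M^C$ and $N^C$. Terms $O(\cdot)$ and $o(1)$ may depend on $u$ and $s$; they disappear in a limit. On $\Sigma$, $\nu$ is the upward unit normal, $\sigma$ is the area measure and $\omega=\nu\cdot e_n=1/A(Du)$, so that $\omega\dd\sigma=\dd x$. For a function $f$ on $\R^n$ and a hyperplane $T$, we write $\nabla_Tf$ for the projection of $Df$ to $T$ and $\Delta_Tf$ for the trace of $D^2f$ on $T$. Derivatives are measured in operator norm. The class of solutions is invariant under translations and dilations of the graph, and under $u\mapsto-u$.

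\section{The cap estimate}\label{sec:cap}

For $X\in\Sigma$ let $\Pi=\{Y:(Y-X)\cdot\nu(X)<0\}$ be the tangent half-space. On $E\triangle\Pi$ we have $|(Y-X)\cdot\nu(X)|=O(|Y-X|^2)$. By the symmetry of $\Pi$, equation \eqref{eq:H} is therefore equivalent to
\begin{equation}\label{eq:H2}
 \int_{\R^n}(\one_E-\one_\Pi)(Y)\,K(Y-X)\dd Y=0,
\end{equation}
where the integral converges absolutely.

We first differentiate the equation; this step is standard, cf.\ \cite[Proposition~4.1]{CC}. Fix a smooth radial function $\chi:\R^n\to[0,1]$ that vanishes on $\BB_{1/2}$ and equals $1$ outside $\BB_1$. Put $\chi_\eps=\chi(\cdot/\eps)$ and $K_\eps=\chi_\eps K$. We let $\eps\to0$ along the sequence $2^{-j}$.

\begin{lemma}\label{lem:diff}
If $\tau$ is tangent to $\Sigma$ at $X$, then $\int_E\partial_\tau K_\eps(Y-X)\dd Y\to0$.
\end{lemma}

\begin{proof}
The functions $h_\eps(X)=\int(\one_E(Y)-\frac12)K_\eps(Y-X)\dd Y$ are smooth on $\R^n$, and they tend to $0$ on $\Sigma$ by \eqref{eq:H2}. We must show that $\partial_\tau h_\eps(X)\to0$. Near $X$, write $\Sigma$ as the graph of $g$ over its tangent plane, with $g(0)=0$ and $Dg(0)=0$. The radial function $k=K_{\eps/2}-K_\eps$ vanishes outside $\BB_\eps$. For small $\eps$ and $|\tau|=1$, the divergence theorem gives
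\[
 \partial_\tau(h_{\eps/2}-h_\eps)(X)=\int_{|y|<\eps}\partial_\tau g(y)\,k(y,g(y))\dd y .
\]
Here $\partial_\tau g(y)$ is a linear function of $y$ plus $O(\eps^2)$. Also $k(y,g(y))=k(y,0)+O(\eps^{1-n-s})$, and $k(y,0)=O(\eps^{-n-s})$ is even. The leading term is odd and integrates to zero, so the integral is $O(\eps^\gamma)$, locally uniformly in $X$. These bounds are summable over $\eps=2^{-j}$. Hence $h_\eps|_\Sigma$ converges locally in $C^1$, and its limit is $0$.
\end{proof}

On a classical minimal graph, a positive function $f$ that touches $\omega$ from below satisfies $\Delta_Tf\le0$ at the contact point. The next lemma is the nonlocal version.

\begin{lemma}\label{lem:touch}
Let $u$ be a solution in $B_{2\rho}(x_0)$, and let $T$ be the tangent plane at $X=(x_0,u(x_0))$. Let $f\in C^3(\overline{\BB}_\rho(X))$ satisfy
\[
 f(X)=1,\qquad \rho^j|D^jf|\le\frac1{2n}\quad(j=1,2,3),\qquad
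 \omega\ge\omega(X)f\quad\text{on }\Sigma\cap\BB_\rho(X).
\]
Then
\begin{equation}\label{eq:touch}
 \frac I{\omega(X)}+\frac{|B_1|\rho^\gamma}{2\gamma}\,\Delta_Tf(X)\le C\rho^{-1-s},
 \qquad\text{where }I=\int_{|y-x_0|>\rho}K\big((y,u(y))-X\big)\dd y .
\end{equation}
\end{lemma}

\begin{proof}
Translate and scale so that $X=0$ and $\rho=1$. Write $\BB=\BB_1$, $\nu_0=\nu(0)$ and $\omega_0=\omega(0)$. For $z\in\R^n$ put $r=|z|$ and $t=z\cdot\nu_0$. Whenever we use the divergence theorem in $E\cap\BB$ or $\Pi\cap\BB$, the vector field is bounded by $C$ on $\partial\BB$, so that this sphere contributes at most $C$.

\emph{Step 1: the Jacobi inequality.} Integration along vertical lines gives
\[
 \int_E\partial_nK_\eps\dd z=\int_{\R^m}K_\eps(y,u(y))\dd y\ge I+\int_{\Sigma\cap\BB}\omega K_\eps\dd\sigma .
\]
The divergence theorem and the bound $\int_{\R^n\setminus\BB}|DK|\le C$ give
\[
 \int_E\partial_{\nu_0}K_\eps\dd z\le\int_{\Sigma\cap\BB}\nu_0\cdot\nu\,K_\eps\dd\sigma+C .
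\]
Apply Lemma~\ref{lem:diff} to the tangent vector $\tau=e_n/\omega_0-\nu_0$. Since $\omega/\omega_0\ge f$, we get
\begin{equation}\label{eq:jacobi}
 \frac I{\omega_0}+\int_{\Sigma\cap\BB}(f-\nu_0\cdot\nu)K_\eps\dd\sigma\le C+o(1).
\end{equation}

\emph{Step 2: passing to the tangent plane.} The vector $\nu_0-tz/r^2$ is an orthogonal projection of $\nu_0$, so its length is at most $1$. Since $f>0$, it follows that
\[
 (f-\nu_0\cdot\nu)K\ge Z\cdot\nu,\qquad\text{where }Z=\Big[f\Big(\nu_0-\frac{tz}{r^2}\Big)-\nu_0\Big]K .
\]
On $T$ we have $Z\cdot\nu_0=(f-1)K$. Apply the divergence theorem to $\chi_\eps Z$ in $E\cap\BB$ and in $\Pi\cap\BB$, and subtract:
\begin{equation}\label{eq:flux}
 \int_{\Sigma\cap\BB}(f-\nu_0\cdot\nu)K_\eps\dd\sigma
 \ge\int_{T\cap\BB}(f-1)K_\eps+\int_{\BB}(\one_E-\one_\Pi)\Div(\chi_\eps Z)\dd z-C .
\end{equation}
Expand $f$ to second order in the integral over $T$. The linear term is odd and the cubic remainder contributes at most $C$. Since $\int_0^1r^{-s}\dd r=1/\gamma$,
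\[
 \int_{T\cap\BB}(f-1)K_\eps\ge\frac{|B_1|}{2\gamma}\Delta_Tf(0)-C+o(1).
\]
It remains to show that the volume integral in \eqref{eq:flux} is at least $-C+o(1)$.

\emph{Step 3: the volume integral.} The set $(E\triangle\Pi)\cap\BB_\eps$ has volume $O(\eps^{n+1})$. On it $t=O(r^2)$, and hence $|Z|=O(rK)$. So the term $D\chi_\eps\cdot Z$ contributes $O(\eps^\gamma)$. Next, the identities
\[
 \partial_{\nu_0}K=-(n+s)\frac t{r^2}K,\qquad
 \Div\Big(\frac{tz}{r^2}K\Big)=-(1+s)\frac t{r^2}K
\]
give
\[
 \Div Z=\Big(\partial_{\nu_0}f+b\,\frac t{r^2}\Big)K,\qquad
 b=1+s-(n-1)(f-1)-z\cdot Df\ge\frac12 .
\]
We have $(\one_E-\one_\Pi)\,t=|t|\one_{E\triangle\Pi}$ and $|\partial_{\nu_0}f-\partial_{\nu_0}f(0)|\le r/2$. Therefore
\[
\begin{aligned}
 (\one_E-\one_\Pi)\Div Z
 &\ge\partial_{\nu_0}f(0)\,(\one_E-\one_\Pi)K+\frac12\Big(\frac{|t|}{r^2}-r\Big)K\one_{E\triangle\Pi}\\
 &\ge\partial_{\nu_0}f(0)\,(\one_E-\one_\Pi)K-rK\one_{\{|t|<r^3\}} .
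\end{aligned}
\]
By \eqref{eq:H2}, $\big|\int_\BB(\one_E-\one_\Pi)K\big|\le\int_{\R^n\setminus\BB}K\le C$. The set $\{|t|<r^3\}$ occupies a fraction at most $Cr^2$ of the sphere of radius $r$, so $\int_\BB rK\one_{\{|t|<r^3\}}\le C\int_0^1r^{2-s}\dd r\le C$. Multiply the last display by $\chi_\eps$, integrate over $\BB$, and use dominated convergence on the right. This gives the required lower bound.
\end{proof}

\begin{proposition}[Cap estimate]\label{prop:cap}
Let $u$ be a solution in $B_3$, and let $P$ be a polynomial of degree at most two. Suppose that
\[
 |u|,\ |P|,\ |DP|,\ |D^2P|\le N\quad\text{in }B_3,\qquad u\le P\quad\text{in }B_3\setminus B_1 .
\]
Then $\mu=\max_{\overline B_1}(u-P)_+^2A(Du)$ satisfies
\begin{enumerate}
\item[\rm(a)] $\mu\le N^C/\gamma$;
\item[\rm(b)] $\mu\le N^C$, if in addition $u-P\le1/(4mN)$ in $B_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\mu>0$. The maximum is then attained at some $x_0\in B_1$. Put
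\[
 X=(x_0,u(x_0)),\qquad\zeta(y,y_n)=y_n-P(y),\qquad a=\zeta(X)\in(0,2N],
\]
so that $\mu=a^2/\omega(X)$. Let $f=(\zeta/a)^2$ and $\rho=c_0a/N$, where $c_0=c_0(m)\le1/4$ is small. Then $\rho\le1/2$, and in $\BB_\rho(X)$ we have
\[
 \rho|D\zeta|/a\le2c_0,\qquad\rho^2|D^2\zeta|/a\le2c_0^2,\qquad D^3\zeta=0 .
\]
So $\zeta>0$ in this ball, and $f$ satisfies the derivative bounds of Lemma~\ref{lem:touch}. By maximality, $\omega\ge\zeta^2/\mu=\omega(X)f$ on $\Sigma\cap\BB_\rho(X)$.

Multiply \eqref{eq:touch} by $a^2$. The annulus $B_3\setminus B_2$ alone gives $I\ge cN^{-n-1}$, and $a^2\rho^{-1-s}\le a^2\rho^{-2}\le CN^2$. Also $\Delta_T(\zeta^2)\ge2|\nabla_T\zeta|^2-2maN$ at $X$. Hence
\begin{equation}\label{eq:cap}
 cN^{-n-1}\mu+\frac{|B_1|\rho^\gamma}{\gamma}\Big(|\nabla_T\zeta(X)|^2-maN\Big)\le CN^2 .
\end{equation}
Since $a\le2N$, this proves (a).

In case (b) we have $maN\le1/4$. If $\omega(X)\ge1/(4N)$, then $\mu=a^2/\omega(X)\le4N$. Otherwise, at $X$,
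\[
 e_n\cdot\nabla_T\zeta=1-\omega\,\nu\cdot D\zeta\ge1-2N\omega\ge\tfrac12 .
\]
The bracket in \eqref{eq:cap} is then nonnegative, and $\mu\le CN^{n+3}$.
\end{proof}

From now on, \emph{$u$ is a solution in $B_{12}$ with $|u|\le M$ in $B_{12}$.} Part (a), with $P=u(0)-1+3M|x|^2$ and $N=30M$, gives $A(Du(0))\le M^C/\gamma$. By translation,
\begin{equation}\label{eq:coarse}
 A(Du)\le M^C/\gamma\qquad\text{in }B_9 .
\end{equation}

\section{Approximation by a classical minimal graph}\label{sec:approx}

We use the following classical facts; see the appendix.

\begin{lemma}\label{lem:classical}
Let $\bar u\in C^\infty(\overline B_2)$ with $|\bar u|\le M$. There is $v\in C^2(\overline B_2)\cap C^\infty(B_2)$ with $\Div(Dv/A(Dv))=0$ in $B_2$ and $v=\bar u$ on $\partial B_2$. It satisfies $|v|\le M$ in $B_2$ and $|Dv|+|D^2v|\le e^{CM}$ in $B_1$.
\end{lemma}

\begin{proposition}\label{prop:approx}
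There are a number $\Lambda\in[M,e^{CM}]$ and an affine function $\ell$ such that
\[
 |\ell(0)|+|D\ell|\le\Lambda,\qquad
 \int_{B_1}\big(|u-\ell|-\Lambda|x|^2\big)_+\dd x\le\Lambda\gamma^{1/4}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the weak equation.} For $z\in\R^m\setminus\{0\}$ write $\hat z=z/|z|$ and $D_zw(x)=(w(x+z)-w(x))/|z|$. Define
\[
 F_s(t)=\int_0^t\frac{\dd\tau}{(1+\tau^2)^{(n+s)/2}},\qquad
 G(t)=1+m\int_0^tF_s,\qquad
 \dd\pi(z)=\frac{\gamma\,\one_{B_1}(z)\dd z}{m|B_1|\,|z|^{m-1+s}} .
\]
The function $G$ is positive, even and convex, with $|G'|\le C$. The measure $\pi$ is a radial probability measure, with $\pi(B_r)=r^\gamma$ for $r\le1$ and $\int|z|\dd\pi\le\gamma$.

Integrating along vertical lines in \eqref{eq:H2} gives, for $x\in B_{12}$,
\[
 \int_{\R^m}\big[F_s(D_zu(x))-F_s(Du(x)\cdot\hat z)\big]\,|z|^{-m-s}\dd z=0 .
\]
The second term is odd in $z$. So $\int_{|z|>\eps}F_s(D_zu(x))|z|^{-m-s}\dd z\to0$, locally uniformly in $x$. Multiply by a Lipschitz function $\varphi$ with compact support in $B_{12}$, integrate, and symmetrize under $(x,z)\mapsto(x+z,-z)$. In the limit we get $\iint F_s(D_zu)\,D_z\varphi\,|z|^{1-m-s}\dd z\dd x=0$. Since $F_s$ is bounded, the region $|z|>1$ contributes at most $C\|\varphi\|_{L^1}$ in absolute value. Thus
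\begin{equation}\label{eq:weak}
 \iint G'(D_zu)\,D_z\varphi\dd\pi(z)\dd x\le C\gamma\|\varphi\|_{L^1}.
\end{equation}

The function $G$ is related to the area integrand by
\begin{equation}\label{eq:angular}
 A(p)\le\frac1{m|B_1|}\int_{\partial B_1}G(p\cdot\theta)\dd\theta\le(1+C\gamma)A(p).
\end{equation}
Indeed, $0\le F_s-F_1\le C\gamma$ on $[0,\infty)$, so it suffices to show that the average equals $A(p)$ when $s=1$. Both equal $1$ at $p=0$. By the divergence theorem, the gradient of the average in $p$ is
\[
 \frac p{|B_1|}\int_{B_1}\big(1+(p\cdot y)^2\big)^{-(m+2)/2}\dd y=\frac p{A(p)}=DA(p).
\]
Here we used that the integrand is the Jacobian of $y\mapsto y/\sqrt{1+(p\cdot y)^2}$. This map takes $B_1$ bijectively onto the ellipsoid $\{|y|^2+(p\cdot y)^2<1\}$, whose volume is $|B_1|/A(p)$.

\emph{Step 2: comparison with a competitor.} Put $\EE[w](x)=\int G(D_zw(x))\dd\pi(z)$. For $k\in\{2,4\}$, fix $\psi\in C_c^\infty(B_{k+2})$ with $0\le\psi\le1$ and $\psi=1$ on $B_{k+1}$. Let $w$ be Lipschitz on $B_{k+3}$ with $|w|\le M$. Take $\varphi=\psi(u-w)$ in \eqref{eq:weak}. For $|z|<1$,
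\[
 D_z\varphi(x)=\psi(x)\,(D_zu-D_zw)(x)+(u-w)(x+z)\,D_z\psi(x),
\]
and the last term vanishes unless $x+z\in B_{k+3}\setminus B_k$. The convexity of $G$ now gives
\begin{equation}\label{eq:e1}
 \int\psi\,\EE[u]\le\int\psi\,\EE[w]+C\sup_{B_{k+3}\setminus B_k}|u-w|+CM\gamma .
\end{equation}
By Jensen's inequality, $G(D_zw(x))\le\int_0^1G(Dw(x+tz)\cdot\hat z)\dd t$ for almost every $(x,z)$. Substitute $y=x+tz$, and use $\psi(y-tz)\le\psi(y)+C|z|$ and \eqref{eq:angular}. We get
\begin{equation}\label{eq:e2}
 \int\psi\,\EE[w]\le\int_{B_{k+3}}(\psi+C\gamma)A(Dw).
\end{equation}

\emph{Step 3: mollification.} Let $\bar u=u*\varrho$, where $\varrho$ is a standard radial mollifier of radius $\gamma^2$. By \eqref{eq:coarse}, in $B_8$ we have
\begin{equation}\label{eq:moll}
 |\bar u|\le M,\qquad|D^2\bar u|\le CM\gamma^{-4},\qquad|\bar u-u|\le M^C\gamma,\qquad\EE[u]\le M^C/\gamma .
\end{equation}
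On the support of $\psi$, $|D_z\bar u-D\bar u\cdot\hat z|\le CM\gamma$ whenever $|z|<\gamma^5$. These $z$ have $\pi$-measure $\gamma^{5\gamma}$. Discarding the others and using \eqref{eq:angular} gives the first inequality below; the second is Jensen's:
\[
 \gamma^{5\gamma}A(D\bar u)-CM\gamma\le\EE[\bar u]\le\EE[u]*\varrho .
\]
Since $|\psi*\varrho-\psi|\le C\gamma^2$, we have $\int\psi\,(\EE[u]*\varrho)=\int(\psi*\varrho)\,\EE[u]\le\int\psi\,\EE[u]+M^C\gamma$. Together with \eqref{eq:e1} and \eqref{eq:e2}, this shows that $\bar u$ almost minimizes area:
\begin{equation}\label{eq:almost}
 \gamma^{5\gamma}\int\psi\,A(D\bar u)\le\int_{B_{k+3}}(\psi+C\gamma)A(Dw)+C\sup_{B_{k+3}\setminus B_k}|u-w|+M^C\gamma .
\end{equation}
Note that $\gamma^{5\gamma}\ge c$ and $1-\gamma^{5\gamma}\le5\gamma\log(1/\gamma)\le C\sqrt\gamma$. The choice $k=4$, $w=0$ gives
\begin{equation}\label{eq:area}
 \int_{B_5}A(D\bar u)\le M^C .
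\end{equation}

\emph{Step 4: the classical competitor.} Let $v$ be given by Lemma~\ref{lem:classical}, and set
\[
 \Phi(p,q)=A(p)-A(q)-\frac{q\cdot(p-q)}{A(q)}=A(p)-\frac{1+p\cdot q}{A(q)}\ge0 .
\]
Testing the equation for $v$ with $\bar u-v$ gives $\int_{B_2}\Phi(D\bar u,Dv)=\int_{B_2}[A(D\bar u)-A(Dv)]$. Take $k=2$, with $w=v$ in $B_2$ and $w=\bar u$ in $B_5\setminus B_2$. Then $\int_{B_5}A(Dw)\le\int_{B_5}A(D\bar u)$, and \eqref{eq:moll}--\eqref{eq:area} yield
\[
 \int_{B_2}\Phi(D\bar u,Dv)=\int\psi\,\big[A(D\bar u)-A(Dw)\big]\le M^C\sqrt\gamma .
\]
By expanding and by factoring the middle expression, we see that
\[
 |p-q|^2\le A(p)^2A(q)^2-(1+p\cdot q)^2\le2A(p)A(q)^2\,\Phi(p,q).
\]
The Cauchy--Schwarz inequality, \eqref{eq:area} and the bound on $Dv$ then give $\int_{B_1}|D\bar u-Dv|\le e^{CM}\gamma^{1/4}$. Let $\kappa\in[-2M,2M]$ be the mean of $\bar u-v$ over $B_1$. By the Poincar\'e inequality and \eqref{eq:moll},
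\[
 \int_{B_1}|u-v-\kappa|\le e^{CM}\gamma^{1/4}.
\]
Finally, take $\ell(x)=\kappa+v(0)+Dv(0)\cdot x$. By Lemma~\ref{lem:classical}, $|\ell(0)|+|D\ell|\le e^{CM}$ and $|v+\kappa-\ell|\le e^{CM}|x|^2$ in $B_1$. The proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

For $x_0\in B_R$, the function $\frac{12}R\big[u(x_0+\frac R{12}x)-u(x_0)\big]$ is a solution in $B_{12}$, bounded there by $M=2+12R^{-1}\osc_{B_{2R}}u$. So it suffices to prove, for a solution with $|u|\le M$ in $B_{12}$, that
\begin{equation}\label{eq:goal}
 A(Du(0))\le e^{CM}.
\end{equation}
Take $\ell$ and $\Lambda$ from Proposition~\ref{prop:approx}, and set
\[
 Q=\ell+3\Lambda|x|^2,\qquad N=32\Lambda\le e^{CM},\qquad\delta=\frac1{12mN}.
\]
In $B_3\setminus B_1$ we have $Q\ge2\Lambda\ge u+1$. Thus Proposition~\ref{prop:cap} applies, with this $N$, to $P=Q+t$ for every $t\in[-1,2\Lambda]$. Let
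\[
 d_\pm=\max_{\overline B_1}\big(\pm(u-\ell)-3\Lambda|x|^2\big)\le2\Lambda .
\]

\emph{Case 1: $d_+>\delta$ or $d_->\delta$.} Replacing $(u,\ell)$ by $(-u,-\ell)$ if necessary, we may assume that $d_+>\delta$. Take $P=Q+d_+-\delta$, so that $\max_{\overline B_1}(u-P)=\delta$. Let $g=(u-P)_+^3$ in $B_1$, extended by zero. Its maximum is $\delta^3$. By Proposition~\ref{prop:cap}(b) it is Lipschitz on $\R^m$, with
\[
 |Dg|\le3(u-P)_+^2\,(|Du|+N)\le N^C\qquad\text{in }B_1.
\]
So $g\ge\delta^3/2$ on a ball of radius $N^{-C}$. Since $P\ge Q$ and $\delta<1$, we also have $g\le(u-Q)_+$. Proposition~\ref{prop:approx} gives
\[
 N^{-C}\le\int_{B_1}g\le\int_{B_1}(u-Q)_+\le\Lambda\gamma^{1/4}.
\]
Hence $1/\gamma\le e^{CM}$, and \eqref{eq:goal} follows from \eqref{eq:coarse}.

\emph{Case 2: $d_+\le\delta$ and $d_-\le\delta$.} Take $P=Q-2\delta$. Then $u-P\le3\delta=1/(4mN)$ in $B_1$, while $(u-P)(0)\ge2\delta-d_-\ge\delta$. Proposition~\ref{prop:cap}(b) gives $\delta^2A(Du(0))\le N^C$, which implies \eqref{eq:goal}. \qed

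\appendix
\section{The classical facts in Lemma~\ref{lem:classical}}

Nothing in this appendix is new. The Dirichlet problem for the minimal surface equation on a ball, with smooth data, has a solution in $C^2(\overline B_2)\cap C^\infty(B_2)$ \cite[Theorem~14.14]{GT}. The maximum principle gives $|v|\le M$.

Let $S$ be the graph of $v$, with intrinsic operators $\nabla$ and $\Delta$. Put $W=A(Dv)$ and $\omega=1/W$, and let $\alpha$ be the length of the second fundamental form. The coordinate functions are harmonic on $S$, and
\[
 |\nabla\omega|\le\alpha,\qquad\Delta\omega=-\alpha^2\omega,\qquad\Delta\alpha\ge-\alpha^3\quad\text{where }\alpha>0 .
\]
The last inequality is due to Simons \cite{Sim}. We also use the mean value inequality \cite[Section~16.1]{GT}: if a minimal hypersurface $S$ contains $0$ and has no boundary in $\overline\BB_1$, and $L\ge0$ is subharmonic on $S$, then $|B_1|L(0)\le\int_{S\cap\BB_1}L\dd\sigma$.

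\paragraph{The gradient bound} (\cite{BDM}, with the proof of \cite{Tru}).
We show that $L=\log W\le CM$ in $B_{3/2}$. After translating and rescaling, it suffices to bound $L(0)$ when $v(0)=0$ and $v$ solves the equation in $B_3$ with $|v|\le12M$. Testing the equation with $v$ times a cutoff gives $\int_{B_2}W\le CM$.

Let $\psi\in C_c^\infty(B_2)$ be a cutoff equal to $1$ on $B_1$. Testing $\Delta L\ge|\nabla L|^2$ with $\psi^2$ gives $\int_S\psi^2|\nabla L|^2\le4\int_S|\nabla\psi|^2\le CM$. Since $|DL|\le W|\nabla L|$, the Cauchy--Schwarz inequality gives $\int\psi|DL|\dd x\le CM$. Now test the equation with $\psi L\max\{-1,\min\{v,1\}\}$ and use $0\le L\le W$:
\[
 \int_{B_1\cap\{|v|<1\}}L\,\frac{|Dv|^2}W\dd x\le\int\big(L|D\psi|+\psi|DL|\big)\dd x\le CM .
\]
Since $LW\le L|Dv|^2/W+1$, we get $\int_{S\cap\BB_1}L\dd\sigma\le CM$. The mean value inequality gives $L(0)\le CM$.

\paragraph{The curvature bound} (following \cite{EH}).
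We now know that $\omega\ge2\lambda$ over $\overline B_{3/2}$, with $\lambda=e^{-CM}$. Put $\theta=\omega-\lambda\in[\lambda,1]$ and $q=\alpha/\theta$. Where $q>0$,
\[
 \Div_S(\theta^2\nabla q)=\theta\Delta\alpha-\alpha\Delta\theta\ge\lambda\alpha^3,
 \qquad\text{and so}\qquad\Delta q\ge\lambda^2q^3-2q|\nabla q| .
\]
Let $\xi=\frac94-|x|^2$, so that $|\nabla\xi|+|\Delta\xi|\le C$. At a positive maximum of $\xi q$ over $\overline B_{3/2}$ we have $|\nabla q|\le Cq/\xi$ and $\Delta q\le Cq/\xi^2$. Hence $\lambda^2(\xi q)^2\le C+C\xi q$ there, which gives $\xi q\le C\lambda^{-2}$. Therefore $|D^2v|\le W^3\alpha\le e^{CM}$ in $B_1$. \qed

\end{document}
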